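\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title{Beautiful groups from germs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Model theory, groups, pairs}
\subjclass{03C45}

\begin{abstract}
Let $(M,E)$ be a beautiful pair of models of a stable theory $T$ which
eliminates imaginaries and does not have the finite cover property. We give
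a direct proof of the theorem of Blossier and Martin-Pizarro on groups
type-interpretable in the pair. Such a group maps onto the $E$-points of a
group $H$ of the reduct, and the connected component of the kernel is the
quotient of a group of the reduct by the $E$-points of another.

The proof uses no group configuration and no tameness hypothesis. The group
$H$ lives on finite tuples when $T$ is superstable or the given group is
interpretable. An example shows that infinite tuples are needed in general,
which corrects the original statement.
\end{abstract}
\maketitle

\section*{R\'esum\'e en fran\c{c}ais}
Nous red\'emontrons le th\'eor\`eme de Blossier et Martin-Pizarro sur les
groupes type-interpr\'etables dans les belles paires, sans configuration de
groupe ni hypoth\`ese de mod\'eration. Il suffit de relever une seule
translation en un germe d\'efinissable dans le r\'eduit, puis de prendre le
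stabilisateur de son type.

\section*{Introduction}

By a theorem of Weil and Hrushovski, the groups interpretable in an
algebraically closed field $M$ are the algebraic groups \cite{Po87}. New
groups appear once a proper algebraically closed subfield $E$ is named: the
$E$-points of an algebraic group, extensions such as $M\rtimes E^*$, and
quotients such as $M/E$.

Keisler \cite{Ke64} proved that the characteristic determines the theory of
such a pair. Poizat \cite{Po83} placed this result in the setting of
\emph{beautiful pairs} of models of a stable theory $T$, and Ben-Yaacov,
Pillay and Vassiliev \cite{BPV} described independence in these pairs. As
soon as $T$ interprets an infinite group, the pair has new imaginaries
\cite{PV04}. For fields they were described by Pillay \cite{Pi07}, and more
recently studied by Zhu \cite{Zh26}.

Blossier and Martin-Pizarro \cite[Th\'eor\`eme 3.5]{BM} showed that the
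examples above are typical. According to their theorem, a tame
type-interpretable group $G$ is, up to isogeny, an extension of a group
$H(E)$ by a quotient $N=V/N'(E)$, where $H$, $V$ and $N'$ are type-definable
in $T$. Here \emph{tame} means that some generic $\alpha$ of $G$ is algebraic
over a real tuple which, over $\alpha$, is almost internal to $E$ and
independent from $E$. Pillay's results give tameness for fields, and
\cite{BM} leaves open whether it always holds. Their proof, the only one we
know of, lifts a six-point diagram from $G$ to real tuples and applies the
group configuration theorem for infinite tuples twice, to obtain $H$ and $V$.
It compares these groups with $G$ by a lemma on stabilisers and isogenies,
and obtains $N'$ from a separate study of groups of real tuples.

We keep their plan of first projecting $G$ into $E$ and then covering the
kernel, but we write both homomorphisms down directly. The projection $\pi$
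records the generic values of definable functions from $G$ to $E$. For the
cover, we lift the translation by one generic element to the germ of a
$T$-definable map, and $V$ is the stabiliser of the type of this germ. The
key point is that every imaginary has a least algebraically closed set of
definition containing $E$, its \emph{support}, and that a germ lifting the
translation by $g$ lies in the support of $g$. This one observation gives
both the image and the kernel of the cover (Theorem~\ref{T:main} and
Corollary~\ref{C:fields}). Tameness plays no role.

Two comments on the statement are needed. First, as in the proof in
\cite{BM}, the group $N$ is the connected component of $\ker\pi$. The
inclusion of $N$ in $\ker\pi$ is the only isogeny that remains here. Second,
both proofs produce a group $H$ of possibly infinite tuples. The reduction to
finite tuples asserted in \cite[Remarque 2.5]{BM} can fail, and with it the
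literal statement of the theorem, even for a tame group
(Remark~\ref{R:example}). We prove the reduction when $T$ is superstable or
$G$ is interpretable.

Several of our tools are adapted from earlier work. Proposition~\ref{P:quot}
is a form of Hrushovski's construction of internal quotients, and
Lemma~\ref{L:stab} follows his treatment of Weil's group chunks. Replacing a
tuple by the set of its conjugates, as in Lemma~\ref{L:lift}, is a device
from his proof of the group configuration theorem. For all three, see
\cite{Hr86,Pi96}. Lemma~\ref{L:support} is a variant of
\cite[Lemma 2.2]{Pi07}. We prove it by coding a set through a definable
type, a familiar method for eliminating imaginaries (see \cite{Jo14}). All
four statements are proved in full below.

\section{Preliminaries}

Throughout, $T$ is a complete stable theory which eliminates imaginaries and
does not have the finite cover property. A pair $E\preceq M$ of models is
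\emph{beautiful} if $E$ is $|T|^+$-saturated and $M$ is $|T|^+$-saturated
over $E$. The common theory of these pairs, with a predicate $P$ for $E$, is
denoted by $T_P$. The symbols $\tp$, $\dcl$, $\acl$ and $\Aut$ refer to $T$,
unless they carry the index $P$. \emph{Real tuples} are finite tuples from
$M$, and \emph{imaginaries} are those of $T_P$.

We use the basic theory of forking and of generic types
\cite[Chapter 1]{Pi96}, \cite{Po87}, including the following properties of
any stable theory.

\begin{fact}\label{F:stable}\leavevmode
\begin{enumerate}
\item For a finite set of formulas $\Delta$, the space of global
$\Delta$-types has finite Cantor--Bendixson rank.
\item If a global type does not fork over a model, its
$\delta(x;y)$-definition is a Boolean combination of formulas $\delta(m;y)$,
with $m$ in that model.
\item For each formula $\delta$, the global generic types of a
type-definable group have only finitely many $\delta$-parts.
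\item A type-definable group is an intersection of definable groups.
\end{enumerate}
\end{fact}

Type-definable groups live on finite tuples. When infinite tuples are allowed
we say \emph{$*$-definable}, and a map to such a group is definable if its
coordinates are. A definable map on a type-definable set is the restriction
of a definable map.

Fix a sufficiently large cardinal $\kappa$, and call a set \emph{small} if it
has size less than $\kappa$. Choose a $\kappa$-saturated model $E$ of $T$,
and then $M\succeq E$ which is $|E|^+$-saturated and strongly
$|E|^+$-homogeneous. Parameter sets have size at most $|E|$. Thus, for $T$,
the predicate is an ordinary set of parameters. We need the following from
\cite{Po83,BPV}; the last item is part of \cite[Proposition 7.3]{BPV}.

\begin{fact}\label{F:pairs}
Let $(M_0,E_0)$ be a small elementary substructure of $(M,E)$.
\begin{enumerate}
\item The pair $(M,E)$ is a $\kappa$-saturated model of $T_P$. This theory is
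stable, and it is superstable or $\omega$-stable if $T$ is.
\item A subset of $E^n$ which is $T_P$-definable over $M_0$ is $T$-definable
in $E$ over $E_0$.
\item Real tuples which are $T_P$-independent over $M_0$ are $T$-independent
over $M_0E$.
\end{enumerate}
\end{fact}

By (2), compactness and elimination of imaginaries, for every $T_P$-formula
$\psi(x,z)$ over $M_0$ there is an $M_0$-definable map $h$, with values in a
power of $E$, such that $h(x)=h(x')$ if and only if $\psi(x,E)=\psi(x',E)$.
We call $h$ a \emph{coding map} for $\psi$.

From now on we fix such a substructure $(M_0,E_0)$. Independence and
genericity in $T_P$ are always taken over $M_0$. Put
\[
K=\acl(M_0E)\qquad\text{and}\qquad\Gamma=\Aut(M/K).
\]
An automorphism of $M$ fixing $E$ is an automorphism of the pair. Hence
$\Gamma$ acts on imaginaries, and real tuples with the same $T$-type over a
set $D\supseteq E$ have the same $T_P$-type over $D$.

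\begin{lemma}\label{L:orbit}
The $\Gamma$-orbit of an imaginary is $T_P$-type-definable over $\acl(M_0e)$
for some small $e\subseteq E$.
\end{lemma}

\begin{proof}
An imaginary is the image of a real tuple $a$ under a $\emptyset$-definable
map, so it suffices to treat $a$. Choose $e$ such that $\tp(a/K)$ does not
fork over $C=\acl(M_0e)$. Since $\tp(a/C)$ is stationary and $K=\acl(CE)$,
the orbit of $a$ is the set of realisations of $\tp(a/CE)$. This type has a
defining scheme $d$ over $C$. It is therefore expressed by the formulas
$\forall z\in P\,(\delta(x,z)\leftrightarrow d\delta(z))$, where $\delta$
ranges over the $T$-formulas over $C$.
\end{proof}

\begin{lemma}\label{L:conn}
Let $V$ be a connected $T$-type-definable group over a small set. Then $V$ is
connected for $T_P$, and every $T_P$-definable homomorphism from $V$ to a
group of tuples from $E$ is trivial.
\end{lemma}

\begin{proof}
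Let $V$ and the homomorphism be defined over a small elementary substructure
$M_1$ of the pair. Every element of $V$ is of the form $x^{-1}y$, where $x$
and $y$ each realise the $T$-generic type of $V$ over $M_1E$. Then $x$ and
$y$ have the same $T_P$-type over $M_1E$. So they have the same image, and
they lie in the same coset of the $T_P$-connected component.
\end{proof}

The rest of this section takes place in $T$. A type $q$ over $K$ is
stationary, and $q|D$ denotes the restriction to $D$ of its global nonforking
extension. Given types $q$ and $q'$ over $K$, consider the definable
injections which send $q|D$ to $q'|D$ for large enough $D$. Two of them have
the same \emph{germ} if they agree on $q|D$ for large enough $D$. Germs can
be composed and inverted. Since $q$ is definable, equality of germs in a
definable family of maps is a definable relation on the parameters. We may
therefore identify a germ with a real tuple coding it.

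\begin{lemma}\label{L:stab}
Let $\sigma$ be a germ from $q$ to $q'$, and let $s=\tp(\sigma/K)$. The germs
$\tau=\sigma_1^{-1}\circ\sigma_2$ such that $\sigma_1$ and $\sigma_2$ each
realise $s|K\tau$ form a group, the \emph{stabiliser} of $s$. It is
$T$-type-definable over a small subset of $K$.
\end{lemma}

\begin{proof}
This set contains the identity and is closed under inversion. Let $\tau$
belong to it, let $D\supseteq K\tau$, and let $\rho\models s|D$. An
automorphism over $K\tau$ sends $\sigma_1$ to $\rho$, and hence $\sigma_2$ to
$\rho\circ\tau$. So $\rho\circ\tau$ realises $s|K\tau$. Being definable over
$K\tau\rho$, it realises $s|D$. If $\tau'$ also belongs to the set and $D$
contains $\tau'$, it follows that $\rho$ and $\rho\circ\tau\circ\tau'$ both
realise $s|D$. Thus the set contains $\tau\circ\tau'$.

The realisations of $s$ are germs of members of one definable family of
injections $(F_a)$. So the elements of our group can all be coded in the
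family $(F_{a_1}^{-1}\circ F_{a_2})$. Let these families, their codings, $q$
and $s$ be definable over the small set $C=\acl(C)\subseteq K$. Then the
group law and the relation $\tau=\sigma_1^{-1}\circ\sigma_2$ are given by
formulas over $C$. In the definition of the group we may replace $s|K\tau$
by $s|C\tau$, by taking a nonforking extension of
$\tp(\sigma_1,\sigma_2/C\tau)$. As $s$ is definable, the condition
$\sigma_i\models s|C\tau$ is a partial type over $C$ in $(\sigma_i,\tau)$.
\end{proof}

\section{Quotients in the predicate}

Let $G$ be a group which is $T_P$-type-interpretable over $M_0$. We do not
assume that it is connected. In this section we work in $T_P$.

\begin{prop}\label{P:quot}
Let $h$ be an $M_0$-definable map from the sort of $G$ to a power of $E$.
There are a group $H_h$, which is $T$-type-definable over $E_0$, and a
surjective $M_0$-definable homomorphism $\pi_h\colon G\to H_h(E)$, such that
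$\pi_h(g)=\pi_h(g')$ if and only if
\[
h(xgy)=h(xg'y)\quad\text{for all $(x,y)$ generic in $G\times G$ over $g,g'$.}
\]
\end{prop}

\begin{proof}
Extend the group law to a definable map on the whole sort of $G$. The
displayed condition is then an equivalence relation $\sim$ on that sort. By
Fact~\ref{F:stable}(2) and (3), it is a Boolean combination of finitely many
equations $h(x_igy_i)=h(x_ig'y_i)$, with $x_i,y_i$ in $M_0$. So $\sim$ is the
pullback, under $g\mapsto(h(x_igy_i))_i$, of an $M_0$-definable equivalence
relation on a subset of a power of $E$. By Fact~\ref{F:pairs}(2) and
elimination of imaginaries, its classes are the fibres of an $M_0$-definable
map $\pi_h$ to a power of $E$.

Translations preserve genericity, so on $G$ the relation $\sim$ is invariant
under left and right multiplication. Hence $\pi_h(G)$ inherits a group law.
This set and the graph of its law are type-definable over $M_0$. By
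Fact~\ref{F:pairs}(2), they are given by partial $T$-types over $E_0$. Since
$E$ is $\kappa$-saturated, these partial types define a group $H_h$ in $T$.
\end{proof}

\begin{cor}\label{C:finite}
If $G$ consists of real tuples from $\acl(M_0E)$, then some $\pi_h$ has
finite kernel.
\end{cor}

\begin{proof}
By compactness, there are an integer $k$ and a $T$-formula $\psi(x,z)$ over
$M_0$, with at most $k$ solutions for each $z$, such that $\psi(g,E)$ is
nonempty for all $g\in G$. A coding map $h$ for $\psi$ has fibres of size at
most $k$ on $G$. If $g_1,\dots,g_m$ are distinct elements of $\ker\pi_h$ and
$(x,y)$ is generic over them, the elements $xg_iy$ lie in one fibre. So
$m\le k$.
\end{proof}

Let $\pi=(\pi_h)_h$, where $h$ ranges over all maps as in
Proposition~\ref{P:quot}. As at the end of that proof, the image of $\pi$ is
$H(E)$ for a group $H$ which is $*$-definable in $T$ over $E_0$. Put
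\[
N=(\ker\pi)^0 .
\]
This is a normal subgroup of $G$, type-definable over $M_0$.

\begin{lemma}\label{L:move}
Let $\alpha$ be generic in $G$. There is a small $e\subseteq E$ such that
$\alpha n$ is $\Gamma$-conjugate to $\alpha$ whenever $n$ is generic in $N$
over $e,\alpha$.
\end{lemma}

\begin{proof}
Let $n$ be generic in $N$ over $\alpha$. Take $y$ generic in $G$ over
$\alpha,n$, and put $x=\alpha y^{-1}$. Then $n$ is generic in $N$ over $x,y$,
and so is $n'=yny^{-1}$. By symmetry, $(x,y)$ is generic in $G\times G$ over
$n'$. For every $h$ we get
\[
h(\alpha n)=h(xn'y)=h(xy)=h(\alpha).
\]
Applied to coding maps, this shows that
$\tp_P(\alpha n/M_0E)=\tp_P(\alpha/M_0E)$.

Now choose $e$ for $\alpha$ by Lemma~\ref{L:orbit}, and let $C=\acl(M_0e)$.
We need $\alpha n$ and $\alpha$ to have the same type over $C$ for one,
equivalently every, generic $n$ of $N$ over $e,\alpha$. This is a property of
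$\tp_P(\alpha/M_0e)$. By the first paragraph, we may check it for
$\alpha n_0$ in place of $\alpha$, where $n_0$ is generic in $N$ over
$e,\alpha$. Let $n$ be generic in $N$ over $e,\alpha,n_0$. Then $n_0n$ and
$n_0$ both realise the unique generic type of $N$ over $C\alpha$, so
$\alpha n_0n$ and $\alpha n_0$ have the same type over $C$.
\end{proof}

\section{Interpretable groups in the beautiful pair}

It remains to cover $N$ by a group of the reduct. We first attach real tuples
to imaginaries.

\begin{lemma}\label{L:support}
For every imaginary $\alpha$ there is a real tuple $a$ such that
$\alpha\in\dcl_P(a)$, and such that $a\in\acl(D)$ for every real set
$D\supseteq E$ with $\alpha\in\dcl_P(D)$.
\end{lemma}

\begin{proof}
Let $\alpha$ name the class $X$ of a $\emptyset$-definable equivalence
relation $\varepsilon$ of the pair. Given $y$, the truth of
$\varepsilon(x,y)$ depends only on $\tp(x/yE)$. By compactness, there is a
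finite set $\Delta$ of $T$-formulas $\delta(x;y,z)$ such that it depends only
on which instances $\delta(x;y,e)$ hold, for $\delta\in\Delta$ and $e$ in
$E$.

Say that a global $T$-type $r$ is \emph{inside} $X$ if the realisations of
$r|D$ lie in $X$, where $D\supseteq E$ is a set over which $X$ is
$T_P$-definable. These realisations are all conjugate over $D$, so it is
enough that one lies in $X$. In particular, the choice of $D$ is irrelevant.
Any global extension of $\tp(x/D)$, with $x\in X$, is inside $X$. By
Fact~\ref{F:stable}(1), we may choose $r$ inside $X$ whose $\Delta$-part
$r_\Delta$ has the largest possible Cantor--Bendixson rank. Let $a$ be the
canonical parameter of the definition $(d\delta)_{\delta\in\Delta}$ of
$r_\Delta$.

Given $y$, a realisation of $r|Dy$ lies in $X$ and satisfies
\[
\bigwedge_{\delta\in\Delta}\forall z\in P\,
\bigl(\delta(x;y,z)\leftrightarrow d\delta(y,z)\bigr).
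\]
By the choice of $\Delta$, the tuple $y$ lies in $X$ if and only if
$\varepsilon(x,y)$ holds for some solution $x$ of this formula. Thus
$\alpha\in\dcl_P(a)$.

Now let $D$ be any set as in the statement. All global extensions of $r|D$
are inside $X$. Their $\Delta$-parts form a closed $\Aut(M/D)$-invariant set,
in which $r_\Delta$ has maximal rank. By compactness, a closed set has only
finitely many points of maximal rank. So $a$ has a finite orbit over $D$.
\end{proof}

The \emph{support} of $\alpha$ is $S(\alpha)=\acl(Ka)$. It is the least
$T$-algebraically closed set containing $K$ over which $\alpha$ is
$T_P$-definable. In particular, $S(\theta\alpha)=\theta S(\alpha)$ for
$\theta\in\Gamma$. Independent imaginaries have independent real
representatives, by the extension property, so Fact~\ref{F:pairs}(3) gives:
\begin{equation}\label{E:ind}
\text{$T_P$-independent imaginaries have supports that are $T$-independent
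over $K$.}
\end{equation}

\begin{definition}
A \emph{chart} $(q,f)$ consists of a $T$-type $q$ over $K$ and a map $f$,
which is $T_P$-definable over $M_0$, such that $f(x)\in G$ and
$x\in S(f(x))$ for one, equivalently every, realisation $x$ of $q$. Given
charts $(q,f)$ and $(q',f')$, a germ $\tau$ from $q$ to $q'$ \emph{lifts} the
element $g\in G$ if
\[
f'(\tau(x))=g\cdot f(x)\quad\text{for $x\models q|D$, with $D$ large enough.}
\]
\end{definition}

A germ lifts at most one element. Lifting is compatible with composition,
with inversion and with the action of $\Gamma$.

\begin{lemma}\label{L:key}
A germ between charts which lifts $g$ belongs to $S(g)$.
\end{lemma}

\begin{proof}
Let $F$ represent the germ, and let $x\models q|D$, where $D\supseteq S(g)$
is large enough. Since $g\cdot f(x)$ is $T_P$-definable over $S(g),x$, we
have
\[
F(x)\in S\bigl(f'(F(x))\bigr)=S\bigl(g\cdot f(x)\bigr)\subseteq\acl(S(g),x).
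\]
So $\tp(x,F(x)/D)$ does not fork over the algebraically closed set $S(g)$.
Its global nonforking extension is therefore fixed by $\Aut(M/S(g))$, and
this extension determines the germ.
\end{proof}

\begin{lemma}\label{L:lift}
Every $\alpha\in G$ is lifted by a germ between two charts.
\end{lemma}

\begin{proof}
Let $\beta$ be generic in $G$ over $\alpha$. Put $\gamma=\alpha\beta$ and
$A=S(\alpha)$. Let $b$ and $c$ be the tuples given by Lemma~\ref{L:support}
for $\beta$ and $\gamma$.

Since $\beta\in\dcl_P(Ac)$, the tuple $b$ has finitely many conjugates over
$Ac$. Let $b_0$ code this finite set. Automorphisms over $Ac$ fix $\beta$. So
the conjugates all lie in $S(\beta)$, and a $\emptyset$-definable map sending
$b$ to $\beta$ sends each of them to $\beta$. Thus
\[
b_0\in S(\beta)\cap\dcl(Ac)\qquad\text{and}\qquad\beta=f(b_0)
\]
for some $\emptyset$-definable map $f$ of the pair. Now
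$\gamma\in\dcl_P(Ab_0)$. By the same argument, the code $c_0$ of the set of
conjugates of $c$ over $Ab_0$ satisfies
\[
c_0\in S(\gamma)\cap\dcl(Ab_0)\qquad\text{and}\qquad\gamma=f'(c_0)
\]
for some $f'$. A $T$-definable map over $A$ which sends $c$ to $b_0$ sends
all these conjugates to $b_0$, so $b_0\in\dcl(Ac_0)$. Hence $c_0=F(b_0)$ for
an injection $F$ which is $T$-definable over $A$.

Let $q=\tp(b_0/K)$ and $q'=\tp(c_0/K)$. Then $(q,f)$ and $(q',f')$ are
charts. Each of $\beta$ and $\gamma$ is independent from $\alpha$, so
$b_0\models q|A$ and $c_0\models q'|A$ by \eqref{E:ind}. Thus $F$ has a germ
from $q$ to $q'$. The equation $f'(F(x))=\alpha\cdot f(x)$ holds for $b_0$,
and so for all its conjugates over $A$.
\end{proof}

\begin{theorem}\label{T:main}
Let $T$ be a stable theory which eliminates imaginaries and does not have the
finite cover property, and let $G$ be any $T_P$-type-interpretable group.
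There are exact sequences of $T_P$-definable homomorphisms
\begin{gather*}
1\longrightarrow\ker\pi\longrightarrow G\overset{\pi}{\longrightarrow}H(E)
\longrightarrow1,\\
1\longrightarrow N'(E)\longrightarrow V\overset{\varphi}{\longrightarrow}N
\longrightarrow1,\qquad N=(\ker\pi)^0,
\end{gather*}
where $V$ and $N'$ are $T$-type-definable, $H$ is $*$-definable in $T$, and
$H$ and $N'$ have their parameters in $E$. The group $V$ is connected, and
$N'(E)$ is central in it.

If $T$ is superstable, or if $G$ is interpretable, then $H$ can be chosen
$T$-type-definable.
\end{theorem}

\begin{proof}
Choose $M_0$ containing the parameters of $G$, and let $\pi$, $H$ and $N$ be
as in Section~2. Let $\alpha$ be generic in $G$, let $\sigma$ be a germ
between charts which lifts $\alpha$, and let $W$ be the stabiliser of
$s=\tp(\sigma/K)$, as in Lemma~\ref{L:stab}.

\emph{The homomorphism.} An element of $W$ has the form
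$\tau=(\theta_1\sigma)^{-1}\circ\theta_2\sigma$, with
$\theta_1,\theta_2\in\Gamma$. It therefore lifts
\[
\varphi(\tau)=(\theta_1\alpha)^{-1}\cdot\theta_2\alpha .
\]
This defines a homomorphism $\varphi\colon W\to G$. Its graph is
type-definable over a small subset of $K$, by Lemma~\ref{L:orbit} applied to
$(\sigma,\alpha)$. So $\varphi$ is definable, by compactness. Since $\Gamma$
fixes both $\pi$ and the tuple $\pi(\alpha)$, we have
$\varphi(W)\subseteq\ker\pi$.

\emph{The image.} Take $e$ as in Lemma~\ref{L:move}, and let $n$ be generic
in $N$ over $e,\alpha$. Then $\alpha n=\theta\alpha$ for some
$\theta\in\Gamma$, and $\tau=\sigma^{-1}\circ\theta\sigma$ lifts $n$. By
Lemma~\ref{L:key},
\[
\sigma\in S(\alpha),\qquad\theta\sigma\in S(\alpha n),\qquad\tau\in S(n).
\]
As $\alpha$ is generic over $n$, each of $\alpha$ and $\alpha n$ is
independent from $n$. By \eqref{E:ind}, each of $\sigma$ and $\theta\sigma$
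realises $s|K\tau$. So $\tau\in W$ and $\varphi(\tau)=n$. Every element of
$N$ is a product of two such generics, whence
$N\subseteq\varphi(W)\subseteq\ker\pi$. Let $W^0$ be the $T$-connected
component of $W$. Its image has bounded index in $\ker\pi$ and is connected,
by Lemma~\ref{L:conn}. Thus $\varphi(W^0)=N$.

\emph{The kernel.} Let $Z=W^0\cap\ker\varphi$. Its elements lift $1$, so they
lie in $S(1)=K$ by Lemma~\ref{L:key}. Let $z\in Z$, and let $x$ and $y$ be
$T$-generic in $W^0$ over $K$. Some element of $\Gamma$ sends $x$ to $y$. It
fixes $z$ and $xzx^{-1}$, which both lie in $Z$, so $xzx^{-1}=yzy^{-1}$.
Since the products $x^{-1}y$ exhaust $W^0$, the group $Z$ is central.

Apply Corollary~\ref{C:finite} to $Z$, over a small elementary substructure
containing $M_0$ and the parameters of $Z$. We obtain a finite subgroup $Z_0$
and a definable isomorphism $Z/Z_0\cong N'(E)$, where $N'$ is
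$T$-type-definable over $E$. By elimination of imaginaries, $V=W^0/Z_0$ is
$T$-type-definable. This gives the second exact sequence.

\emph{Finite tuples.} For the last assertion, it suffices to find $h$ with
$(\ker\pi_h)^0=N$, and to replace $\pi$ by $\pi_h$. Note that
$\ker\pi_{(h,h')}=\ker\pi_h\cap\ker\pi_{h'}$. If $T$ is superstable, so is
$T_P$, and any $h$ for which $\ker\pi_h$ has least Lascar rank will do.

Suppose that $G$ is interpretable. By Fact~\ref{F:stable}(4) and compactness,
$\varphi$ extends to a definable homomorphism $U\to G$, for some
$T$-definable group $U\supseteq V$. By Lemma~\ref{L:conn}, the group
$\varphi(U^0)$ is connected and contained in $\ker\pi$. It contains
$\varphi(V)$, so it equals $N$. Hence the definable group $\varphi(U)$ has
connected component $N$, and boundedly many of its cosets cover $\ker\pi$. By
compactness, finitely many of them cover some $\ker\pi_h$, and then
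$(\ker\pi_h)^0=N$.
\end{proof}

\begin{remark}\label{R:example}
In general $H$ cannot be chosen on finite tuples, even up to isogeny. Let $T$
be the theory of separably closed fields of characteristic $p$ and degree of
imperfection $1$, with a named $p$-basis. It is stable, eliminates
imaginaries and does not have the finite cover property \cite{De88,Me96}.
Consider the additive group
\[
G=\bigcap_{m}\,\bigl(E+M^{p^m}\bigr).
\]
Its elements are real, so it is tame in the sense of \cite{BM}.

Say that a group $L$ has property $(\star)$ if every definable homomorphism
from $L^0$ to a group of tuples from $E$ is trivial. Quotients of
$T$-type-definable groups have $(\star)$, by Lemma~\ref{L:conn}. The property
is invariant under isogeny, because a nontrivial connected group is infinite
and quotients by finite subgroups can be coded in $E$.

Suppose the theorem held for $G$, up to isogeny, with $H$ on finite tuples.
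Dividing by a finite group, we would obtain a definable homomorphism from
$G^0$ to a group of finite tuples from $E$, whose kernel $L$ has $(\star)$.
Recall that an infinite type-definable field in a stable theory is additively
connected \cite{Po87}. So $L$ contains $\bigcap_mM^{p^m}$, by
Lemma~\ref{L:conn}. As $L$ is relatively definable in $G^0$, it contains
$G^0\cap M^{p^m}$ for some $m$. Hence $L^0$ contains the connected group
$E^{p^m}$. But the natural homomorphism
\[
G\longrightarrow\bigl(E+M^{p^{m+1}}\bigr)/M^{p^{m+1}}\cong E/E^{p^{m+1}}
\]
does not vanish on $E^{p^m}$, and its target can be coded in $E$. This
contradicts $(\star)$.
\end{remark}

For fields, we recover \cite[Corollaire 3.6]{BM}.

\begin{cor}\label{C:fields}
Let $E_0\subsetneq M_0$ be algebraically closed fields, and let $G$ be a
group interpretable in $(M_0,E_0)$. There are algebraic groups $H$ and $N'$
over $E_0$, an algebraic group $V$ over $M_0$, and a definable surjective
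homomorphism $G\to H(E_0)$, whose kernel has a subgroup $N$ of finite index,
normal in $G$, with a definable exact sequence
\[
1\longrightarrow N'(E_0)\longrightarrow V(M_0)\longrightarrow N
\longrightarrow1 .
\]
In particular, $G/N$ is isogenous to $H(E_0)$.
\end{cor}

\begin{proof}
By \cite{Ke64}, the pair is a model of $T_P$, where $T$ is the theory of
$M_0$. We may take it as our elementary substructure. Since $T$ and $T_P$ are
$\omega$-stable, the groups given by Theorem~\ref{T:main} are definable, and
$N$ has finite index in $\ker\pi$. The conclusion of the theorem is then a
first-order property of finitely many parameters, which can be found in
$(M_0,E_0)$. Finally, a group definable in an algebraically closed field is
definably isomorphic to an algebraic group over that field \cite{Po87}.
\end{proof}

\end{document}
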